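# A short proof of the convergence rates for the fast-reaction approximation of the triangular SKT system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouton recently proved convergence rates for the fast-reaction approximation of the triangular Shigesada–Kawasaki–Teramoto system, on the whole domain for $d\le4$ and in all interior Sobolev norms for $d\le3$. We give a short proof of the full theorem. A pointwise change of unknowns makes the diffusion matrix symmetric and the stiff term constant and diagonal, so that the usual $H^1$ estimate for the heat equation holds uniformly in $\varepsilon$. The proof also improves the theorem: for ill-prepared data, the $L^2$ rate and the interior rates go from $O(\varepsilon^{1/2})$ to the optimal $O(\varepsilon)$.

## 1. Setting and result

Let $\Omega\subset\mathbb R^d$, $d\le4$, be a smooth bounded domain, and let $T>0$. Put
$$\mu(v)=d_u+\sigma v,\qquad f(u,v)=r_u-d_{11}u-d_{12}v,\qquad g(u,v)=r_v-d_{21}u-d_{22}v,$$
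with $d_u,\sigma,d_{ij}>0$ and $r_u,r_v\ge0$, and let $d_v>0$. The triangular SKT system [9] is
$$\partial_tu=\Delta(\mu(v)u)+f(u,v)u,\qquad \partial_tv=d_v\Delta v+g(u,v)v.\tag{1}$$
Its fast-reaction approximation [6] splits the first species into two states $a=u_A^\varepsilon$ and $b=u_B^\varepsilon$:
$$\begin{aligned}
\partial_ta&=d_A\Delta a+f(u^\varepsilon,v^\varepsilon)a+Q/\varepsilon, &\qquad u^\varepsilon&:=a+b,\\
\partial_tb&=(d_A+d_B)\Delta b+f(u^\varepsilon,v^\varepsilon)b-Q/\varepsilon, &\qquad Q&:=k(v^\varepsilon)b-h(v^\varepsilon)a,\\
\partial_tv^\varepsilon&=d_v\Delta v^\varepsilon+g(u^\varepsilon,v^\varepsilon)v^\varepsilon.
\end{aligned}\tag{2}$$
Both systems carry homogeneous Neumann conditions. The constants $d_A,d_B>0$ and the smooth functions $h,k$ satisfy
$$h,k\ge h_0>0,\qquad h+k=S,\qquad d_A+d_B\,h/S=\mu\qquad\text{on }[0,A],\tag{3}$$
where $S$ is constant and $A\ge r_v/d_{22}$. An example is $d_A=d_u/2$, $d_B=S=d_u+\sigma A$, $h=\mu-d_u/2$, $k=S-h$.

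Fix $\alpha\in(0,1)$ and $N>0$. Let $\mathcal D$ be the set of nonnegative initial data $(a_0,b_0,v_0)$ with zero normal derivatives, $v_0\le A$, and $C^{2,\alpha}(\overline\Omega)$ norm at most $N$. For such data we compare the same two solutions as in [1].

* $(a,b,v^\varepsilon)$ is the unique global classical solution of (2). It is nonnegative.
* $(u,v)$ is a nonnegative global strong solution of (1) with data $(a_0+b_0,v_0)$, as given by Bouton, Desvillettes and Dietert ([2, Theorem 1], recalled with its regularity class in [1, Proposition 1]). We call it a *limit solution*.

Write $L^pE=L^p(0,T;E)$ and $H^2_\nu=\{\varphi\in H^2(\Omega):\partial_\nu\varphi=0\}$. Of the regularity of a limit solution we use only the qualitative facts
$$u\in L^\infty L^4,\qquad v\in L^2H^2_\nu,\qquad \partial_tv\in L^2L^2,\tag{4}$$
and we only test the equation for $u$ against functions in $H^2_\nu$. By the maximum principle, $v$ and $v^\varepsilon$ take values in $[0,A]$. Set
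$$U=u^\varepsilon-u,\qquad V=v^\varepsilon-v.$$

**Theorem 1.** *There is a constant $C$, depending only on the parameters of (2)–(3) and on $\Omega,T,\alpha,N$, such that for all data in $\mathcal D$ and all $\varepsilon>0$:*

**(a)** $\ \|U\|_{L^2L^2}+\|V\|_{L^\infty H^1}+\|V\|_{L^2H^2}\le C\varepsilon$.

**(b)** $\ \|(U,V)\|_{L^\infty L^2}+\|(U,V)\|_{L^2H^1}\le C\varepsilon^{1/2}$.

**(c)** *If $d\le3$ and the data are in $C^\infty(\overline\Omega)$, then for every $l\ge0$ and $\omega\Subset\Omega$,*
$$\|(U,V)\|_{L^\infty(0,T;H^l(\omega))}\le C_l\,\varepsilon .$$
*Here $C_l$ depends only on the parameters, on $\Omega,T,l,\omega$, and on the $H^n(\Omega)$ norm of the data for some $n=n(l)$.*

### Previous results

Iida, Mimura and Ninomiya [6] proved convergence assuming bounds uniform in $\varepsilon$. Desvillettes and Trescases [5] proved convergence without a rate for a class of reaction terms. Rates for related systems are due to Morgan, Soresina, Tang and Tran [7] in dimension two, and to Brocchieri and Corrias [3] for bounded solutions.

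The best result for (2), and the only unconditional rate that I know of, is Bouton's [1, Theorem 1]. It consists of (b), the bound
$$\|(U,V)\|_{L^2L^2}\le C\big(\|Q(0)\|_{L^2}\,\varepsilon^{1/2}+\varepsilon\big),$$
and (c) with right-hand side $C_l(\|Q(0)\|_{H^{l+1}}\varepsilon^{1/2}+\varepsilon)$. Theorem 1 contains all three statements and removes the terms in $Q(0)$.

### What is new in the proof

The proof in [1] first obtains uniform $L^q$ bounds from improved duality, a De Giorgi-type Hölder estimate, a one-sided interpolation inequality and an iteration of $L^p$ entropies. It then estimates a modified energy for each order of differentiation, proves Schauder regularity for the limit, and carries out the error estimates.

We need none of these preliminary results. Our proof has three steps.

1. In the unknowns $(u^\varepsilon,\,Q/\sqrt{hk})$, one elementary estimate turns an $L^4$ bound on $u^\varepsilon$ into an $L^2H^2$ bound.
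2. That bound gives $\|U\|_{L^2L^2}\le C\varepsilon$.
3. Closeness to $u$ gives back the $L^4$ bound, so a continuity argument closes the loop.

Part (b) then follows by interpolation, and (c) by localizing the same elementary estimate.

Some ingredients are borrowed. The $H^{-1}$ method in step 2 comes from [7]. It is also used in [1], as is the relaxation equation for $Q$. The squared length of our new unknown is $S/(hk)$ times the quadratic entropy density $ha^2+kb^2$ of [5]. Symmetrization and continuation along a limit solution are classical ideas for hyperbolic relaxation; see Yong [10].

## 2. Standard facts and one linear estimate

In Sections 2–4 the time interval is $(0,\tau)$ with $0<\tau\le T$. **Constants never depend on $\tau$ or $\varepsilon$.** We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and
$$\Omega_\tau=\Omega\times(0,\tau),\qquad X=L^\infty H^1\cap L^2H^2.$$
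We use the following standard facts.

**(F1)** The operator $J=(1-\Delta)^{-1}$ is an isomorphism from $L^2$ onto $H^2_\nu$, and is self-adjoint on $L^2$.

**(F2)** For $d\le4$, $\|\phi\|_4\le C\|\phi\|_{H^1}$ and $\|\phi\|_6^6\le C\|\phi\|_{H^1}^4\|\phi\|_{H^2}^2$. Hence $X$ embeds in $L^\infty L^4\cap L^6(\Omega_\tau)$.

**(F3)** (Gagliardo–Nirenberg [8].) If $2\le p<\infty$, $2\le q\le\infty$ and $\frac2r=\frac1p+\frac1q$, then $\|\nabla\phi\|_r^2\le C\|\phi\|_q\|\phi\|_{W^{2,p}}$. By Hölder's inequality in time,
$$\|\nabla\phi\|_{L^r(\Omega_\tau)}^2\le C\|\phi\|_{L^q(\Omega_\tau)}\|\phi\|_{L^pW^{2,p}}.$$

**(F4)** (Maximal regularity [4].) A classical solution of $\partial_t\phi-d_v\Delta\phi=F$ with $\partial_\nu\phi=0$ satisfies
$$\|\phi\|_{L^4W^{2,4}}\le C\big(\|F\|_{L^4(\Omega_\tau)}+\|\phi(0)\|_{C^2}\big).$$

**Lemma 2.** *Let $M(x,t)$ be a measurable symmetric matrix with $0<m_0\le M\le m_1$, and let $\Lambda\ge0$ be a constant symmetric matrix. Suppose that $\phi\in L^2H^2_\nu$, $\partial_t\phi\in L^2L^2$ and*
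$$\partial_t\phi-M\Delta\phi+\Lambda\phi=F.\tag{5}$$
*Then, with $C$ depending only on $m_0,m_1,\Omega,T$ and not on $\Lambda$,*
$$\frac{d}{dt}\|\phi\|_{H^1}^2+m_0\|\Delta\phi\|_2^2\le C\big(\|\phi\|_2^2+\|F\|_2^2\big),\tag{6}$$
$$\|\phi\|_X\le C\big(\|\phi(0)\|_{H^1}+\|F\|_{L^2L^2}\big).\tag{7}$$

*Proof.* Multiply (5) by $\phi-\Delta\phi$ and integrate over $\Omega$. The term with $\Lambda$ equals $\int\Lambda\phi\cdot\phi+\sum_i\int\Lambda\partial_i\phi\cdot\partial_i\phi\ge0$. Therefore
$$\frac12\frac d{dt}\|\phi\|_{H^1}^2+m_0\|\Delta\phi\|_2^2\le m_1\|\Delta\phi\|_2\|\phi\|_2+\|F\|_2\big(\|\phi\|_2+\|\Delta\phi\|_2\big).$$
Young's inequality gives (6). Gronwall's lemma and (F1) give (7). ∎

## 3. The symmetric form of the system

From now on $h,k$ are evaluated at $v^\varepsilon$, and $f,g$ at $(u^\varepsilon,v^\varepsilon)$. Define
$$z=\begin{pmatrix}u^\varepsilon\\ Q/\sqrt{hk}\end{pmatrix}=P\begin{pmatrix}a\\ b\end{pmatrix},\qquad P=\begin{pmatrix}1&1\\-\sqrt{h/k}&\sqrt{k/h}\end{pmatrix}.$$
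Let $D=\operatorname{diag}(d_A,d_A+d_B)$ and $M=PDP^{-1}$. The two columns of $P$ are eigenvectors of $M$, and **they are orthogonal**. So $M$ is symmetric and $d_A\le M\le d_A+d_B$. Moreover, since $h+k=S$, the stiff term becomes
$$\frac Q\varepsilon\,P\begin{pmatrix}1\\-1\end{pmatrix}=-\frac S\varepsilon\begin{pmatrix}0\\ z_2\end{pmatrix}.$$
Multiplying the first two equations of (2) by $P$ thus gives
$$\partial_tz-M\Delta z+\Lambda z=F,\qquad \partial_\nu z=0,\qquad \Lambda=\operatorname{diag}(0,S/\varepsilon),\tag{8}$$
where
$$F=fz+(\partial_tP)P^{-1}z+PD\Big(2\sum_i\partial_i(P^{-1})\,\partial_iz+\Delta(P^{-1})\,z\Big).$$

Call an expression *lower order* (l.o.) if it is a linear combination of
$$z_j,\qquad u^\varepsilon z_j,\qquad (\Delta v^\varepsilon)z_j,\qquad |\nabla v^\varepsilon|^2z_j,\qquad \nabla v^\varepsilon\cdot\nabla z_j\qquad(j=1,2),\tag{9}$$
whose coefficients are fixed smooth functions of $v^\varepsilon$. By the chain rule and the equation $\partial_tv^\varepsilon=d_v\Delta v^\varepsilon+gv^\varepsilon$, the components of $F$ are lower order.

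Put $R:=\partial_tQ+SQ/\varepsilon$. In the same way, (8) and $Q=\sqrt{hk}\,z_2$ give
$$\partial_tu^\varepsilon=(M\Delta z)_1+\text{l.o.},\qquad R=\sqrt{hk}\,(M\Delta z)_2+\text{l.o.},\qquad \Delta Q=\sqrt{hk}\,\Delta z_2+\text{l.o.}\tag{10}$$

**Proposition 3.** *If the data are in $\mathcal D$ and $\|u^\varepsilon\|_{L^4(\Omega_\tau)}\le K$, then*
$$\|z\|_X+\|v^\varepsilon\|_{L^4W^{2,4}}+\|(\partial_tu^\varepsilon,\partial_tv^\varepsilon,R,\Delta Q)\|_{L^2L^2}\le C_K.\tag{11}$$
*In particular, by (F2), $u^\varepsilon$ is bounded by $C_K$ in $L^\infty L^4\cap L^6(\Omega_\tau)$.*

*Proof.* Since $a,b\ge0$, we have $|z|\le Cu^\varepsilon$. Since $|gv^\varepsilon|\le C(1+u^\varepsilon)$, (F4) bounds $v^\varepsilon$ in $L^4W^{2,4}$, and hence $\partial_tv^\varepsilon$ in $L^4(\Omega_\tau)$. Then (F3) with $(p,q)=(4,\infty)$ bounds $\nabla v^\varepsilon$ in $L^8(\Omega_\tau)$.

Thus $z$, $u^\varepsilon$, $\Delta v^\varepsilon$ and $|\nabla v^\varepsilon|^2$ are bounded in $L^4(\Omega_\tau)$, and the first four terms in (9) are bounded in $L^2L^2$. For the fifth, (F3) with $(p,q)=(2,4)$ gives
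$$\|\nabla v^\varepsilon\cdot\nabla z_j\|_{L^2L^2}\le\|\nabla v^\varepsilon\|_{L^8(\Omega_\tau)}\|\nabla z\|_{L^{8/3}(\Omega_\tau)}\le C_K\|z\|_X^{1/2}.$$
Applying (7) to (8), we get $\|z\|_X\le C_K(1+\|z\|_X^{1/2})$. The norm is finite because the solution is classical, so $\|z\|_X\le C_K$. All terms in (9) are now bounded in $L^2L^2$, and (10) gives the remaining bounds. ∎

## 4. The error estimate

In this section the limit solution may come from a different element of $\mathcal D$ than the solution of (2). This freedom serves only to make the final constants uniform over $\mathcal D$.

**Proposition 4.** *If $\|u^\varepsilon\|_{L^4(\Omega_\tau)}\le K$ and $\|u\|_{L^\infty L^4}\le L$, then*
$$\|U\|_{L^2L^2}+\|V\|_X\le C_{K,L}\big(\varepsilon+\|U(0)\|_2+\|V(0)\|_{H^1}\big).$$

*Proof.* We have $Sb=hu^\varepsilon+Q$. Adding the first two equations of (2) and using (3), we find
$$\partial_tu^\varepsilon=\Delta\Big(\mu(v^\varepsilon)u^\varepsilon+\frac{d_B}SQ\Big)+fu^\varepsilon .$$
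By the definition of $R$, $\frac{d_B}SQ=\varepsilon\kappa(R-\partial_tQ)$ with $\kappa=d_B/S^2$. We absorb the time derivative into the unknown by setting
$$W=U+\varepsilon\kappa\,\Delta Q.$$
This correction is what removes the effect of the initial layer. Subtracting (1), we obtain
$$\partial_tW=\Delta G+c_1U+c_2V,\qquad G:=\mu(v^\varepsilon)U+\sigma uV+\varepsilon\kappa R,\tag{12}$$
$$\partial_tV=d_v\Delta V+c_3U+c_4V,\tag{13}$$
where
$$\begin{aligned}c_1&=r_u-d_{11}(u^\varepsilon+u)-d_{12}v^\varepsilon,&\qquad c_2&=-d_{12}u,\\ c_3&=-d_{21}v^\varepsilon,&\qquad c_4&=r_v-d_{21}u-d_{22}(v^\varepsilon+v).\end{aligned}$$
Since $\partial_\nu Q=0$, equation (12) holds against all test functions in $H^2_\nu$, with $\Delta G$ acting as $\varphi\mapsto\int G\Delta\varphi$.

The coefficient $c_3$ is bounded. By Proposition 3 and the hypothesis on $u$, all the $c_i$ and $u$ are bounded in $L^\infty L^4$. By (F2), multiplication by any of them is therefore bounded from $H^1$ to $L^2$. Put
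$$Y=JW,\qquad \rho=\varepsilon\big(\|R\|_2+\|\Delta Q\|_2\big),\qquad e=\|Y\|_{H^1}+\|V\|_{H^1}+\rho .$$
Then $\int_0^\tau\rho^2\le C\varepsilon^2$ by (11), and
$$\|U-W\|_2+\|G-\mu(v^\varepsilon)W\|_2\le Ce .$$

Testing (12) with $J\psi$, $\psi\in L^2$, gives $\partial_tY=-G+J(G+c_1U+c_2V)\in L^2L^2$. Multiply this by $W=Y-\Delta Y$ and use $\mu\ge d_A$:
$$\frac12\frac d{dt}\|Y\|_{H^1}^2=-\int_\Omega GW+\int_\Omega(G+c_1U+c_2V)Y\le-d_A\|W\|_2^2+Ce\big(\|W\|_2+e\big).$$
Hence
$$\frac d{dt}\|Y\|_{H^1}^2+d_A\|W\|_2^2\le Ce^2 .$$
On the other hand, (6) applied to (13) gives
$$\frac d{dt}\|V\|_{H^1}^2+d_v\|\Delta V\|_2^2\le C_1\big(\|W\|_2^2+e^2\big).$$
Add $d_A/(2C_1)$ times the second inequality to the first, and apply Gronwall's lemma:
$$\|W\|_{L^2L^2}^2+\|V\|_X^2\le C\big(\|Y(0)\|_{H^1}^2+\|V(0)\|_{H^1}^2+\varepsilon^2\big).$$
Finally, $\|Y(0)\|_{H^1}\le\|W(0)\|_2\le\|U(0)\|_2+C\varepsilon$ because the data are bounded in $C^2$, and $\|U-W\|_{L^2L^2}\le C\varepsilon$ by (11). ∎

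## 5. Closing the loop: proof of (a) and (b)

**Proposition 5.** *The norm $\|u^\varepsilon\|_{L^4(\Omega_T)}$ is bounded uniformly over all $\varepsilon>0$ and all data in $\mathcal D$.*

*Proof.* Otherwise there are $\varepsilon_n>0$ and data in $\mathcal D$ for which the corresponding densities $u_n=u^{\varepsilon_n}$ satisfy $\|u_n\|_{L^4(\Omega_T)}\to\infty$. Multiplying the first two equations of (2) by $a^3$ and $b^3$ gives
$$\frac d{dt}\int_\Omega(a^4+b^4)\le4\Big(r_u+\frac S\varepsilon\Big)\int_\Omega(a^4+b^4),$$
so necessarily $\varepsilon_n\to0$. By the Arzelà–Ascoli theorem, we may assume that the data converge in $C^2$ to an element of $\mathcal D$. Let $(u,v)$ be a limit solution for that element, and put $K=\|u\|_{L^4(\Omega_T)}+1$.

For large $n$ there is $\tau_n\in(0,T]$ with $\|u_n\|_{L^4(\Omega_{\tau_n})}=K$. On $\Omega_{\tau_n}$, Proposition 3 gives $\|u_n\|_{L^6}\le C_K$, and Proposition 4 gives $\|u_n-u\|_{L^2}\to0$. By Hölder's inequality,
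$$K^4=\iint_{\Omega_{\tau_n}}u_n^3(u_n-u)+\iint_{\Omega_{\tau_n}}u_n^3\,u\le o(1)+K^3(K-1).$$
This is impossible, since $K\ge1$. ∎

So (11) holds on $(0,T)$ with a constant that is uniform over $\mathcal D$ and $\varepsilon$.

Now let (1) and (2) have the same data. Proposition 4 shows that $(u^\varepsilon,v^\varepsilon)\to(u,v)$ in $L^2L^2$ as $\varepsilon\to0$. By weak lower semicontinuity, $(u,v)$ inherits the bounds of Proposition 3. Thus, uniformly over $\mathcal D$ and $\varepsilon$,
$$\|u\|_{L^\infty L^4}+\|(U,V)\|_{L^2H^2}+\|\partial_t(U,V)\|_{L^2L^2}\le C.\tag{14}$$
Both $K$ and $L$ in Proposition 4 are now uniform, and this proves **(a)**.

For $\phi=(U,V)$ we have $\phi(0)=0$, so $\|\phi(t)\|_2^2=2\iint_{\Omega_t}\phi\cdot\partial_t\phi$. Together with (F3) for $p=q=2$, part (a) and (14), this gives
$$\|\phi\|_{L^\infty L^2}^2+\|\phi\|_{L^2H^1}^2\le C\|\phi\|_{L^2L^2}\big(\|\partial_t\phi\|_{L^2L^2}+\|\phi\|_{L^2H^2}\big)\le C\varepsilon .$$
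This proves **(b)**. ∎

## 6. Interior estimates: proof of (c)

Let $d\le3$ and let the data be smooth. For fixed $\varepsilon$, the solution of the semilinear system (2) is then smooth in $\Omega\times[0,T]$, by standard interior regularity.

In this section **all spaces are local in $x$, and all memberships are uniform in $\varepsilon$**. That is, "$\phi\in L^pH^m$" means that on each ball $B\Subset\Omega$ the norm of $\phi$ in $L^p(0,T;H^m(B))$ has a bound that is independent of $\varepsilon$ and depends on the data only through a Sobolev norm of finite order. Put
$$X^m=L^\infty H^m\cap L^2H^{m+1}.$$

**Lemma 6.** *Let $m\ge0$, and let $M,\Lambda$ be as in Lemma 2. Let $\phi$ solve (5) in $\Omega_T$, with all spatial derivatives of $\phi$ and $\partial_t\phi$ locally bounded in $\Omega\times[0,T]$ for each fixed $\varepsilon$. If*
$$M\in L^\infty W^{m,\infty},\qquad \phi\in L^2H^{m+1},\qquad F\in L^2H^m,\qquad \phi(0)\in H^{m+1},$$
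*then $\phi\in X^{m+1}$.*

*Proof.* Let $\chi\in C_c^\infty(\Omega)$ and $|\gamma|\le m$. Since $\Lambda$ is constant, $\chi\partial^\gamma\phi$ solves (5) with right-hand side
$$\chi\partial^\gamma F+\big[\chi\partial^\gamma(M\Delta\phi)-M\Delta(\chi\partial^\gamma\phi)\big].$$
In the bracket, the terms $\chi M\Delta\partial^\gamma\phi$ cancel. The remaining terms have at most $m$ derivatives on $M$ and at most $m+1$ on $\phi$. So the right-hand side is bounded in $L^2(\Omega_T)$, and (7) applies. ∎

**Step 1: uniform smoothness.** We show by induction that
$$z\in X^m\quad\text{and}\quad v^\varepsilon\in X^{m+1}\qquad\text{for all }m\ge1.\tag{15}$$
Since $d\le3$, we have $H^{m+2}\subset W^{m,\infty}$ and the standard product rule
$$\|\phi\psi\|_{H^j}\le C\|\phi\|_{H^s}\|\psi\|_{H^j}\qquad(s\ge2,\ \ 0\le j\le s).\tag{16}$$

For $m=1$, (11) gives $z\in X^1$ and $v^\varepsilon\in L^2H^2$. It also gives $gv^\varepsilon\in L^2H^1$, because
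$$|\nabla(gv^\varepsilon)|\le C\big(|\nabla u^\varepsilon|+(1+u^\varepsilon)|\nabla v^\varepsilon|\big).$$
So $v^\varepsilon\in X^2$ by Lemma 6.

Assume (15) for some $m\ge1$. Then $g\in L^2H^{m+1}$ and $v^\varepsilon\in L^\infty H^{m+1}$, so $gv^\varepsilon\in L^2H^{m+1}$ by (16). Lemma 6 gives $v^\varepsilon\in X^{m+2}$. Hence every smooth function of $v^\varepsilon$, including $M$, is in $L^\infty W^{m,\infty}$.

Each of the first four terms in (9) is the product of $z_j\in L^2H^{m+1}$ and a factor in $L^\infty H^m$. The fifth is the product of $\nabla v^\varepsilon\in L^\infty H^{m+1}$ and $\nabla z_j\in L^2H^m$. By (16), $F\in L^2H^m$. Lemma 6 applied to (8) gives $z\in X^{m+1}$, which completes the induction.

Call a function *tame* if it is in $L^\infty W^{m,\infty}$ for every $m$. By (15), $z$ and $v^\varepsilon$ are tame. Hence so are the limits $u,v$, the coefficients $c_i$, and, by (10), $R$ and $\Delta Q$. By (1), $\partial_tu$ and $\partial_tv$ are tame as well. In particular, $W$ and $V$ have the qualitative smoothness required in Lemma 6.

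**Step 2: the rate.** Put $w=W/\varepsilon$ and $\zeta=V/\varepsilon$, so that $U/\varepsilon=w-\kappa\Delta Q$. Dividing (12) and (13) by $\varepsilon$ gives
$$\partial_tw-\mu(v^\varepsilon)\Delta w=\mathcal L(1,w,\nabla w,\zeta,\nabla\zeta,\Delta\zeta),\qquad \partial_t\zeta-d_v\Delta\zeta=\mathcal L(1,w,\zeta),\tag{17}$$
where $\mathcal L$ denotes a linear combination with tame coefficients. The initial values $w(0)=\kappa\Delta Q(0)$ and $\zeta(0)=0$ are smooth and independent of $\varepsilon$.

By (a) and (11), $w$ is bounded in $L^2(\Omega_T)$ and $\zeta$ is bounded in $X$. Multiply the first equation in (17) by $\chi^2w$, with $\chi\in C_c^\infty(\Omega)$, and integrate by parts:
$$\frac12\frac d{dt}\|\chi w\|_2^2+d_A\|\chi\nabla w\|_2^2\le C\|w\|_2\big(\|\chi\nabla w\|_2+\|w\|_2+\|\zeta\|_{H^2}+1\big).$$
By Young's inequality, $w\in X^0$. We also have $\zeta\in X^1$.

If $w\in X^m$ and $\zeta\in X^{m+1}$, the two right-hand sides in (17) are in $L^2H^m$ and $L^2H^{m+1}$ respectively. Lemma 6 then gives $w\in X^{m+1}$ and $\zeta\in X^{m+2}$. By induction, $w,\zeta\in L^\infty H^l$ for every $l$. Since $U=\varepsilon(w-\kappa\Delta Q)$ and $V=\varepsilon\zeta$, this proves **(c)** and completes the proof of Theorem 1. ∎

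## 7. Two remarks

**The rate $\varepsilon$ is optimal.** Suppose that $Q(0)$ is not constant. Since $\partial_\nu Q(0)=0$, we have $\Delta Q(0)\not\equiv0$, so there is $\varphi\in C_c^\infty(\Omega)$ with $\kappa\int\varphi\,\Delta Q(0)=1$. By (12), (11) and (a),
$$\Big|\varepsilon^{-1}\int_\Omega W(t)\varphi-1\Big|\le C\sqrt t .$$
Multiplying $\partial_tQ+SQ/\varepsilon=R$ by $\varepsilon Q$ shows that $Q\to0$ in $L^2(\Omega_T)$. Hence
$$\varepsilon^{-1}\int_\Omega U\varphi=\varepsilon^{-1}\int_\Omega W\varphi-\kappa\int_\Omega Q\,\Delta\varphi$$
stays away from zero in $L^2(0,T)$ as $\varepsilon\to0$. So $\varepsilon$ cannot be replaced by $o(\varepsilon)$ in (a) or (c).

**Affine $h$ and $k$.** For the interior estimate, [1] assumes in addition that $h,k$ are affine. This is automatic when (3) holds on $[0,A]$, as in the construction given there.

The proof also works if the last identity in (3) is imposed only at the values taken by $v$, so that $h$ need not be affine. Define $\mu:=d_A+d_Bh/S$, and replace $\sigma$ in (12) by $\int_0^1\mu'(v+sV)\,ds$. In Proposition 5, compare $u_n$ with the limit solution having the same data, and take $K=T^{1/4}L+1$. Here $L$ is the bound on $\|u\|_{L^\infty L^4}$ from (14). That bound concerns (1) alone, so it follows from the case already proved, using the example after (3).
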